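# The Gap Theorem for topological modular forms of arbitrary level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Gap Theorem from $\mathrm{Tmf}$ to $\mathrm{Tmf}_0(N)$ for every $N$, by giving a closed formula for $\pi_n\mathrm{Tmf}_0(N)$ when $-21<n<0$. We determine all other stems up to one family of extension problems. The main step is a splitting of $\mathrm{TMF}_0(N)$ at the primes $2$ and $3$, which yields its entire descent spectral sequence. This proves the periodic part of a conjecture of Meier and Ozornova. We show that the compactified part is false.

## 1. Introduction

The spectra $\mathrm{Tmf}_0(N)$ of Hill–Lawson [HL] refine the rings of modular forms for $\Gamma_0(N)$. Their periodic versions $\mathrm{TMF}_0(N)$ are building blocks in approximations to the $K(2)$-local sphere [BO]. At level one, Carrick–Davies–van Nigtevecht [CDvN] proved the Gap Theorem, which says that $\pi_n\mathrm{Tmf}=0$ for $-21<n<0$. This range is sharp, and their proof runs the descent spectral sequence (DSS) page by page. We find the form that the theorem takes at every level.

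Let $\mu$ be the index of $\Gamma_0(N)$ in $\mathrm{SL}_2(\mathbf Z)$. Let $\varepsilon_2$ and $\varepsilon_3$ be its numbers of elliptic points of order $2$ and $3$, and let $s_k=\dim S_k(\Gamma_0(N))$. Put
$$a=\frac{\mu-3\varepsilon_2-4\varepsilon_3}{12},\qquad b=\frac{\varepsilon_2}{2},\qquad c=\varepsilon_3$$
if $N>1$ is odd, and $a=b=c=0$ otherwise. Put $d=\varepsilon_3/2$ if $N>1$ is prime to $3$, and $d=0$ otherwise.

**Theorem A.** *For all $N\geq1$ and $-21<n<0$, the group $\pi_n\mathrm{Tmf}_0(N)$ is the following group tensored with $\mathbf Z[1/N]$.*

| $n$ | group | $n$ | group |
|---|---|---|---|
| $-1$ | $\mathbf Z^{s_2}$ | $-11$ | $(\mathbf Z/2)^{a+b+c}$ |
| $-2$ | $0$ | $-12$ | $(\mathbf Z/2)^a\oplus(\mathbf Z/4)^b$ |
| $-3$ | $0$ | $-13$ | $\mathbf Z^{s_8}\oplus(\mathbf Z/3)^d$ |
| $-4$ | $(\mathbf Z/2)^b$ | $-14$ | $0$ |
| $-5$ | $\mathbf Z^{s_4}$ | $-15$ | $(\mathbf Z/2)^{s_{10}-2a-c}$ |
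| $-6$ | $(\mathbf Z/3)^d$ | $-16$ | $(\mathbf Z/2)^{s_{10}-a}\oplus(\mathbf Z/3)^d$ |
| $-7$ | $(\mathbf Z/2)^{s_6-a-c}$ | $-17$ | $\mathbf Z^{s_{10}}\oplus(\mathbf Z/2)^b$ |
| $-8$ | $(\mathbf Z/2)^{s_6}$ | $-18$ | $(\mathbf Z/2)^b$ |
| $-9$ | $\mathbf Z^{s_6}\oplus(\mathbf Z/2)^a\oplus(\mathbf Z/4)^b$ | $-19$ | $0$ |
| $-10$ | $(\mathbf Z/2)^a\oplus(\mathbf Z/4)^b$ | $-20$ | $0$ |

For $N=1$ every exponent is zero. That case is the Gap Theorem of [CDvN], which we quote and do not reprove. The stems $-2,-3,-14,-19,-20$ vanish at every level, and the other fifteen are all nonzero for $N=37$.

Theorem 6.5 treats all $n\in\mathbf Z$ for $N>1$. It leaves open one $2$-primary extension problem, which can occur only when $b>0$ and $n\equiv1,2,8,9\pmod{32}$.

### 1.1 History

Level $3$ was computed by Mahowald–Rezk [MR] and Hill–Meier [HM]. Level $5$ was computed by Behrens–Ormsby [BO] and Hill–Hopkins–Ravenel [HHR]; see [C] for recent work on its connective cover.

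Meier [M] split $\mathrm{TMF}_0(N)$ after $2$-completion when $4\nmid\varphi(N)$, and after $3$-completion when $3\nmid\varphi(N)$. He also proved compactified versions under conditions on weight one forms. For odd $N$, the condition $4\nmid\varphi(N)$ forces $N$ to be a prime power.

Meier–Ozornova [MO] treated $N=7$ at the prime $3$, using computations of Olbermann. They made the following conjecture [MO, Conjecture 1.8].

1. The module $\mathrm{TMF}_0(N)_{(3)}$ is a sum of shifts of $\mathrm{TMF}_{(3)}$ and $\mathrm{TMF}_1(2)_{(3)}$.
2. If $H^1(\overline{\mathcal M}_0(N),\omega)$ has no $3$-torsion, then $\mathrm{Tmf}_0(N)_{(3)}$ is a sum of invertible $\mathrm{Tmf}_{(3)}$-modules and shifts of $\mathrm{Tmf}_1(2)_{(3)}$.

At the prime $2$, they predicted a splitting into shifts of $\mathrm{TMF}_1(3)$, $\mathrm{TMF}_0(3)$ and $\mathrm{TMF}_0(5)$.

### 1.2 The descent spectral sequence

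Let $p\in\{2,3\}$, and let $\mathcal M$ be the moduli stack of elliptic curves over $\mathbf Z_{(p)}$. An *even cover* is a finite étale map $Y\to\mathcal M$ such that the automorphism $-1$ acts trivially on every geometric fibre. Each subgroup of $\mathrm{GL}_2(\mathbf Z/N)$ containing $-1$ gives one, provided $p\nmid N$. Write $\mathrm{TMF}(Y)=\mathcal O^{\mathrm{top}}(Y)$.

Let $E$ be the supersingular curve over $\overline{\mathbf F}_p$. The group $G=\mathrm{Aut}(E)/\{\pm1\}$ is $A_4$ for $p=2$ and $S_3$ for $p=3$. The fibre of $Y$ over $E$ is a finite $G$-set $S(Y)$.

**Theorem B.** *For every even cover $Y$, the $\mathrm{TMF}_{(p)}$-module $\mathrm{TMF}(Y)$ is the sum, over the orbits $G/H$ of $S(Y)$, of the following $p$-local modules. Its DSS is the direct sum of theirs.*

| $p$ | $H$ | module |
|---|---|---|
| $2$ | $A_4$ | $\mathrm{TMF}$ |
| $2$ | $C_2\times C_2$ | $\mathrm{TMF}\oplus\Sigma^{64}\mathrm{TMF}\oplus\Sigma^{128}\mathrm{TMF}$ |
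| $2$ | $C_3$ | $\mathrm{TMF}_0(3)$ |
| $2$ | $C_2$ | $\mathrm{TMF}_0(5)$ |
| $2$ | $1$ | $\mathrm{TMF}_0(3)\oplus\Sigma^{16}\mathrm{TMF}_0(3)\oplus\Sigma^{32}\mathrm{TMF}_0(3)$ |
| $3$ | $S_3$ | $\mathrm{TMF}$ |
| $3$ | $C_3$ | $\mathrm{TMF}\oplus\Sigma^{36}\mathrm{TMF}$ |
| $3$ | $C_2$ | $\mathrm{TMF}_1(2)$ |
| $3$ | $1$ | $\mathrm{TMF}_1(2)\oplus\Sigma^{12}\mathrm{TMF}_1(2)$ |

The DSS of each summand is known, so this determines every differential for every even cover. No completion is needed.

**Corollary C.** *Let $N>1$. If $N$ is odd, then $2$-locally*
$$\mathrm{TMF}_0(N)\simeq\mathrm{TMF}_0(3)^{\oplus(a+c)}\oplus\big(\Sigma^{16}\mathrm{TMF}_0(3)\oplus\Sigma^{32}\mathrm{TMF}_0(3)\big)^{\oplus a}\oplus\mathrm{TMF}_0(5)^{\oplus b}.$$
*If $3\nmid N$ and $e=(\mu-3\varepsilon_2-\varepsilon_3)/6$, then $3$-locally*
$$\mathrm{TMF}_0(N)\simeq\big(\mathrm{TMF}\oplus\Sigma^{36}\mathrm{TMF}\big)^{\oplus d}\oplus\mathrm{TMF}_1(2)^{\oplus(e+\varepsilon_2)}\oplus\big(\Sigma^{12}\mathrm{TMF}_1(2)\big)^{\oplus e}.$$

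This proves part (1) of the conjecture and its $2$-primary analogue. The compactified spectra behave differently.

**Theorem D.** *Part (2) of the conjecture fails whenever $N$ has at least two distinct prime factors and all its prime factors are $1$ modulo $3$. In particular, it fails for $N=91$.*

### 1.3 Methods

As in [M] and [MO], we first split a vector bundle and then lift the splitting to spectra. The lift exists because every modular function of weight zero is a permanent cycle. We prove this using multiplicative norms, whose use in such spectral sequences we take from [HHR] and [DKLLW]. A $K(1)$-local counterpart appears in work of Wilson [W]. The algebraic splitting comes from patching in the style of Milnor, together with Seshadri's theorem [S].

To reach the cusps, we cover the $j$-line by two open sets. Decomposing by the $j$-invariant is suggested in a remark in the introduction of [CDvN], and Konter [K] uses a similar cover on $E_2$-pages. Our separation of finite torsion from $\mathrm{KO}$-patterns is modelled on [BR] and [BG].

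### 1.4 Outline

Section 2 collects the known computations and constructs a model cover for each orbit. Section 3 lifts maps of vector bundles to spectra, and Section 4 classifies the bundles. Sections 5 and 6 compute the periodic and compactified homotopy groups. Section 7 proves the results stated above.

### 1.5 Notation and terminology

Unless stated otherwise, $p\in\{2,3\}$ and everything is $p$-local. A class in $H^s(-,\omega^k)$ has *weight* $k$, *filtration* $s$ and *stem* $2k-s$. We set
$$R=\mathbf Z_{(p)}[j],\qquad \mathfrak m=(p,j),\qquad \theta=j(j-1728).$$
Since $p\mid1728$, each ring $R/\theta^k$ is local with maximal ideal $\mathfrak m$. Over the complement of $j=0$ and $j=1728$ in $\mathbf P^1$, the compactified stack $\overline{\mathcal M}$ is the product of its coarse space with $BC_2$, and $c_4$ and $c_6$ are invertible there.

## 2. Known computations and model covers

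### 2.1 Input from the literature

**Fact 2.1** ([MM]). On $\mathcal M$ and on $\overline{\mathcal M}$, global sections give a symmetric monoidal equivalence from quasi-coherent $\mathcal O^{\mathrm{top}}$-modules to modules over $\mathrm{TMF}$ and $\mathrm{Tmf}$, respectively. The DSS of any such module has a horizontal vanishing line on a finite page.

**Fact 2.2** (Level one; [CDvN]). At $p=2$, the class $\eta$ is the Bockstein of the Hasse invariant, $d_3(c_4)=0$, $d_3(c_6)=\eta^3c_4$, and $\Delta^8$ is a permanent cycle.

At $p=3$, the $E_2$-page for $\mathrm{TMF}$ agrees in positive filtration with $\mathbf F_3[\alpha,\beta,\Delta^{\pm1}]/(\alpha^2)$, and $j$ acts by zero there. Here $\alpha\in H^1(\omega^2)$ and $\beta\in H^2(\omega^6)$. The class $\Delta^3$ is a permanent cycle. The torsion in $\pi_n\mathrm{TMF}$ is $\mathbf Z/3$ for
$$n\equiv3,10,13,20,27,30,37,40\pmod{72}$$
and zero otherwise. The classes in stems $3$ and $27$ have filtration $1$. The cokernel of the edge map is $\mathbf Z/3$ in stems $24$ and $48$ modulo $72$, and zero otherwise.

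**Fact 2.3** (Level three, $p=2$; [MR, §4], [HM]). Let $D=\mathbf Z_{(2)}[a_1,a_3,\Delta^{-1}]$, graded by weight, where $\Delta=a_3^3(a_1^3-27a_3)$. Then $\mathcal M_1(3)=[\operatorname{Spec}D/\mathbf G_m]$.

The $E_2$-page for $\mathrm{TMF}_0(3)$ in weight $k$ and filtration $s$ vanishes unless $k\equiv s\pmod2$. In that case it is $D_k$ for $s=0$ and $D_k/2$ for $s>0$, and $\eta$ corresponds to $a_1$. The $E_\infty$-page is as follows, and is zero for $s\geq7$.

| | $k-s\equiv0\pmod8$ | $k-s\equiv4\pmod8$ | $k-s\equiv2\pmod4$ |
|---|---|---|---|
| $s=0$ | $D_k$ | $(2,a_1)_k$ | $2D_k$ |
| $s=1,2$ | $D_k/2$ | $a_1\cdot(D_{k-1}/2)$ | $0$ |
| $3\leq s\leq6$ | $(D/(2,a_1))_k$ | $0$ | $0$ |

In particular, all forms of weight divisible by $8$ are permanent cycles.

**Fact 2.4** (Level five, $p=2$; [BO, §2], [HHR]; see also [BG, Proposition 2.12]). The $E_2$-page for $\mathrm{TMF}_0(5)$ is
$$H^*\big(C_4,\mathbf Z_{(2)}[x,y,\Delta^{-1}]\big),\qquad \Delta=x^5y^5(x^2-11xy-y^2).$$
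A generator acts by $x\mapsto y\mapsto-x$, and the Hasse invariant is $x+y$. There are classes $\delta=x^2y^2$, $\nu$, $\gamma$, $\xi$ in (stem, filtration) $(8,0),(3,1),(5,1),(6,2)$. Put $\bar\kappa=\delta\xi^2$.

1. The unit $\delta^4$ is a permanent cycle. The cokernel of the edge map in stem $8m$ is cyclic of order $4/\gcd(4,m)$. Its image in stem $8m+4$ is twice the zero line.
2. For $i=1,2$, all classes in stem $8m+i$ and filtration $i$ are permanent cycles.
3. The $\theta$-power torsion on $E_\infty$ is generated additively by the $\delta^{4\mathbf Z}$-multiples of
$$\nu,\ \nu\delta^2,\ \nu^2,\ \nu^2\delta^2,\ \gamma\xi\delta^{-1},\ \gamma\xi\delta,\ \gamma\xi\delta^2,\ \bar\kappa,\ \bar\kappa^2,\ \bar\kappa^3,\ 2\bar\kappa\delta^2,\ \nu\xi\delta^{-1}\bar\kappa^i,\ \nu^2\delta\bar\kappa^i,$$
where $0\leq i\leq2$. These have order $2$, except that $\bar\kappa$ has order $4$. The homotopy groups in stems $3$, $19$ and $22$ are cyclic of order $4$.

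### 2.2 Model covers

**Lemma 2.5.** *Let $N>1$ be prime to $p$. If $p=2$, then*
$$S(\mathcal M_0(N))\cong a\cdot G\ \sqcup\ b\cdot G/C_2\ \sqcup\ c\cdot G/C_3.$$
*If $p=3$, it is $e\cdot G\sqcup\varepsilon_2\cdot G/C_2\sqcup d\cdot G/C_3$.*

*Proof.* A point of this set determines a line in $E[\ell]$ for each prime $\ell\mid N$. If $p=2$, two anticommuting elements of $Q_8\subset\mathrm{Aut}(E)$ have no common eigenline. If $p=3$ and the line is stable under $\mathrm{Aut}(E)$, then an automorphism of order $3$ acts on it by a scalar $z$ with $z=z^{-1}$ and $z^2+z+1=0$. This forces $\ell=3$, which is excluded. So all stabilisers in $G$ have order at most $3$.

An involution of $G$ lifts to an automorphism $i$ with $i^2=-1$, and $E[N]$ is free of rank one over $\mathbf Z[i]/N$. The same holds for the complex curve with this automorphism, so the involution has $\varepsilon_2$ fixed points. Likewise, an element of order $3$ has $\varepsilon_3$ fixed points.

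An involution fixes two points of $A_4/C_2$ and one of $S_3/C_2$. An element of order $3$ fixes one point of $A_4/C_3$ and two of $S_3/C_3$. The set has $\mu$ elements, and the multiplicities follow. ∎

**Lemma 2.6.** *Let $x$ be a unit on the zero line of the DSS of an even cover. If $x^m$ is a permanent cycle and $p\nmid m$, then $x$ is a permanent cycle.*

*Proof.* If $x$ survives to $E_r$, then $0=d_r(x^m)=mx^{m-1}d_r(x)$, and $mx^{m-1}$ is a unit of $E_r$. ∎

Let $m=3$ if $p=2$, and $m=2$ if $p=3$. For an even cover $Y$, let $\widetilde Y\to Y$ classify the sections $z$ of $\omega^{12/m}$ with $z^m=\Delta$. It is again an even cover, because $12/m$ is even.

**Proposition 2.7.** *In the order of the table in Theorem B, the covers*
$$\mathcal M,\ \widetilde{\mathcal M},\ \mathcal M_0(3),\ \mathcal M_0(5),\ \widetilde{\mathcal M_0(3)}\quad(p=2),\qquad \mathcal M,\ \widetilde{\mathcal M},\ \mathcal M_0(2),\ \widetilde{\mathcal M_0(2)}\quad(p=3)$$
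*have fibre $G/H$, and their global sections are the listed modules.*

We call these the *model covers*.

*Proof.* The action of $\mathrm{Aut}(E)$ on $\omega_E$ has order $3$ if $p=2$, and order $4$ if $p=3$. So $S(\widetilde{\mathcal M})$ is the cyclic quotient of $G$ of order $m$. The other fibres follow from Lemma 2.5 and the formula $S(\widetilde Y)=S(Y)\times S(\widetilde{\mathcal M})$.

Suppose $\Delta^r$ is a permanent cycle for $Y$, with $r$ prime to $m$. By Lemma 2.6, $z^r$ is a permanent cycle for $\widetilde Y$. The classes $1,z^r,\dots,z^{(m-1)r}$ form a basis for the homotopy sheaves of $\widetilde Y$ over those of $Y$. Hence
$$\mathrm{TMF}(\widetilde Y)\simeq\bigoplus_{i=0}^{m-1}\Sigma^{24ri/m}\,\mathrm{TMF}(Y).$$
At $p=2$, take $r=8$ for $\mathcal M$ and $r=2$ for $\mathcal M_0(3)$. At $p=3$, take $r=3$ for $\mathcal M$ and $r=1$ for $\mathcal M_0(2)=\mathcal M_1(2)$, which has no higher cohomology. ∎

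## 3. Modular functions are permanent cycles

**Proposition 3.1.** *For every even cover $Y$, the edge map $\pi_0\mathrm{TMF}(Y)\to B=H^0(Y,\mathcal O)$ is surjective.*

*Proof.* Let $\ell=3$ if $p=2$, and $\ell=4$ if $p=3$. Put $K=\mathrm{GL}_2(\mathbf Z/\ell)$. Then $Z=Y\times_{\mathcal M}\mathcal M(\ell)$ is an affine scheme $\operatorname{Spec}A$. Writing $\mathcal A=\mathcal O^{\mathrm{top}}(Z)$, we have $\mathrm{TMF}(Y)=\mathcal A^{hK}$ and $B=A^K$.

Since $Y$ is even, $C_2=\{\pm1\}$ acts trivially on $A$. The quotient $K/C_2$ acts freely where $\theta$ is invertible. A quotient of a smooth affine curve over $\mathbf Z_{(p)}$ by a finite group is smooth [KM, Notes on Chapters 8 and 10]. Thus $B$ is smooth, $A$ is locally free over $B$, and
$$\mathrm N(x)=\prod_{g\in K/C_2}gx$$
is the norm from $A$ to $B$.

*Step 1: the map $\pi_0\mathcal A^{hC_2}\to A$ is surjective.* This is clear if $p=3$, so let $p=2$. Let $D'\subset D$ be the subring of weights divisible by $8$, and put $A'=\bigoplus_kH^0(Z,\omega^{8k})$.

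Since $a_3$ is a unit of odd weight, the $\mathbf G_m$-torsor of $\omega^8$ over $\mathcal M_1(3)$ is $\operatorname{Spec}D'$. Its pullback along the étale map $Z\to\mathcal M_1(3)$ is $\operatorname{Spec}A'$. So $A'$ is étale over $D'$.

The ring $A'$ lies on the zero line of the DSS of $[Z/C_2]$, and this stack maps to $\mathcal M_0(3)$. If $A'$ survives to $E_r$, then $d_r$ is a derivation on $A'$. It vanishes on $D'$ by Fact 2.3, so it is zero.

*Step 2: norms are permanent cycles.* Under multiplication, $\Omega^\infty\mathcal A$ is an $\mathbf E_\infty$-monoid with $K$-action. Its transfer
$$\pi_0\mathcal A^{hC_2}\longrightarrow\pi_0\mathcal A^{hK}$$
lifts $\mathrm N\colon A\to B$. By Step 1, every $\mathrm N(x)$ is therefore a permanent cycle.

*Step 3: norms give local coordinates.* Suppose $B$ survives to $E_r$. The derivation $d_r$ factors through a $B$-linear map $\Omega^1_{B/\mathbf Z_{(p)}}\to E_r$. Its image $I$ is finitely generated and killed by a power of $p$. It suffices to show that $I$ vanishes at each closed point $y$ of $\operatorname{Spec}B/p$.

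We may replace $Y$ by $Y\otimes\mathbf Z_{(p)}[\zeta]$, for a root of unity $\zeta$ of order prime to $p$. Indeed, $\zeta$ is a permanent cycle by Lemma 2.6, so this tensors the whole DSS with the faithfully flat algebra $\mathbf Z_{(p)}[\zeta]$. We may thus assume that every point of $Z$ over $y$ has the same residue field as $y$.

Choose $x\in A$ whose reduction modulo $p$ has a simple zero at one of these points and is nonzero at the others. Then $\mathrm N(x)$ reduces to a uniformiser at $y$. Its Kähler differential therefore generates $\Omega^1_{B/\mathbf Z_{(p)}}$ at $y$. Step 2 gives $I_y=0$.

So $B$ consists of permanent cycles, and these are realised by Fact 2.1. ∎

**Corollary 3.2.** *Let $f\colon Y\to\mathcal M$ and $f'\colon Y'\to\mathcal M$ be even covers. Every map of vector bundles $f'_*\mathcal O\to f_*\mathcal O$ lifts to a map of $\mathcal O^{\mathrm{top}}$-modules $f'_*\mathcal O^{\mathrm{top}}\to f_*\mathcal O^{\mathrm{top}}$. Any lift of an isomorphism is an equivalence.*

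*Proof.* The algebra $f'_*\mathcal O^{\mathrm{top}}$ is locally free of finite rank. Its trace pairing is perfect, because on $\pi_0$ it is the trace pairing of a finite étale algebra. Hence
$$\mathcal Hom(f'_*\mathcal O^{\mathrm{top}},f_*\mathcal O^{\mathrm{top}})\simeq f'_*\mathcal O^{\mathrm{top}}\otimes f_*\mathcal O^{\mathrm{top}}.$$
The right side is the pushforward of $\mathcal O^{\mathrm{top}}$ from the even cover $Y'\times_{\mathcal M}Y$. Under this identification, the edge map sends a morphism to its effect on $\pi_0$. Now apply Proposition 3.1.

For the last claim, both sheaves are even and satisfy $\pi_{2k}=\pi_0\otimes\omega^k$. ∎

## 4. Vector bundles and the supersingular fibre

We now show that $S(Y)$ determines $f_*\mathcal O$. The only obstruction to extending an isomorphism from the supersingular point is a determinant, which the next lemma lets us correct.

**Lemma 4.1.** *Let $\ell=1$, or let $(p,\ell)$ be $(2,3)$, $(2,5)$ or $(3,2)$. Put $B_\ell=H^0(\mathcal M_0(\ell),\mathcal O)$, and let $I\subset R$ be an $\mathfrak m$-primary ideal. Every unit of $R/I$ has the form $u\cdot\mathrm N_{B_\ell/R}(x)$ with $u\in\mathbf Z_{(p)}^\times$ and $x\in B_\ell$.*

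*Proof.* The case $\ell=1$ is trivial. For $\ell=2,3,5$, the classical Hauptmodul $t$ of $X_0(\ell)$ satisfies $jt=\Phi(t)$, where respectively
$$\Phi(t)=(t+16)^3,\qquad(t+27)(t+3)^3,\qquad(t^2+10t+5)^3.$$
Thus $t\in B_\ell$, and
$$\mathrm N(z-t)=\Phi(z)-jz\qquad\text{for } z\in R.$$
In each case $\Phi(z)\equiv(1+z)^{\ell+1}\pmod p$ and $p\mid\ell+1$. In particular, $\Phi(0)$ is a unit and $p\mid\Phi'(0)$.

The units of the stated form make up a subgroup of the finite group $(R/I)^\times$. By successive approximation, it suffices to find in it, for each $(i,k)\neq(0,0)$, an element congruent to $1\pm p^ij^k$ modulo $(p^{i+1},p^ij^{k+1})$. Constants handle $k=0$, so let $k\geq1$.

- If $i\geq1$, take $z=p^ij^{k-1}$. Then $\mathrm N(z-t)\equiv\Phi(0)-p^ij^k\pmod{p^{i+1}}$, and we divide by $\Phi(0)$.
- If $i=0$ and $p(k-1)>k$, take $z=j^{k-1}$. Then $\mathrm N(z-t)\equiv1-j^k\pmod{(p,j^{k+1})}$.
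- For $p=3$, only $(i,k)=(0,1)$ remains. Here $\mathrm N(1-t)\equiv-(1+j)\pmod3$.
- For $p=2$, only $(0,1)$ and $(0,2)$ remain. Modulo $2$ we have
$$\mathrm N(t^2+t+1)=\prod_{z\in\mathbf F_4\setminus\mathbf F_2}\big((1+z)^{\ell+1}+jz\big)=1+j+j^2$$
for both $\ell=3$ and $\ell=5$. This element and its square cover the two cases. ∎

**Proposition 4.2.** *Let $f\colon Y\to\mathcal M$ be an even cover, and let $f'\colon Y'\to\mathcal M$ be a disjoint union of model covers with $S(Y')\cong S(Y)$. Then $V'=f'_*\mathcal O$ and $V=f_*\mathcal O$ are isomorphic.*

*Proof.* We may assume their common rank $n$ is positive. The rings $P=H^0(V)$ and $P'=H^0(V')$ are regular, and finite and torsion-free over $R$. So they are projective $R$-modules. Finitely generated projective modules over a polynomial ring in one variable over a principal ideal domain are free [S]. Fix bases of $P$ and $P'$.

Put $L=\mathrm{Hom}(V',V)$ and $\Lambda=\mathrm{End}(V')$. These are finitely generated torsion-free $R$-modules. Since the covers are even, $V$ and $V'$ are pulled back from the coarse space where $\theta$ is invertible. Hence $L\to\mathrm{Hom}_R(P',P)$ is injective and becomes bijective after inverting $\theta$. Choose $k\geq1$ with
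$$\theta^k\,\mathrm{Hom}_R(P',P)\subseteq\theta L.\tag{4.1}$$
All determinants below are taken on $P'$ and $P$.

*Step 1: some $g\in L$ is an isomorphism over $R_{\mathfrak m}$.* Let $R^{\mathrm{sh}}$ be the strict henselisation at $\mathfrak m$. Over it, $\mathcal M$ is the quotient of a strictly henselian local scheme by $\mathrm{Aut}(E)$, so its finite étale covers are classified by their fibres over $E$. Thus $V'\cong V$ over $R^{\mathrm{sh}}$. By flat base change, $L\otimes R^{\mathrm{sh}}$ is free of rank one over $\Lambda\otimes R^{\mathrm{sh}}$.

It follows that the $\Lambda/\mathfrak m\Lambda$-module $L/\mathfrak mL$ becomes free of rank one over $\overline{\mathbf F}_p$. By the Noether–Deuring theorem, it is already free of rank one. Let $g\in L$ lift a generator. By Nakayama's lemma, $g$ generates $L\otimes R^{\mathrm{sh}}$, so an isomorphism factors through $g$ over $R^{\mathrm{sh}}$. Thus $g$ is a surjection of bundles of equal rank over $R^{\mathrm{sh}}$, and hence an isomorphism over $R_{\mathfrak m}$.

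*Step 2: we may arrange that $\det g$ is a constant unit modulo $\theta^k$.* The bundle $V'$ has a summand $V_\ell$ which is the pushforward of $\mathcal O$ from $\mathcal M_0(\ell)$, for some $\ell$ as in Lemma 4.1. After inverting $p$, the trace splits $\mathcal O$ off $V_\ell$. This gives an idempotent $\epsilon\in\Lambda[1/p]$ of rank one. Choose $m\geq1$ with $p^{m-1}\epsilon\in\Lambda$.

For $x\in B_\ell$, consider the endomorphism that is multiplication by $x$ on $V_\ell$ and the identity on a complement. Its determinant is $\mathrm N(x)$, and it is invertible over $R_{\mathfrak m}$ whenever $\mathrm N(x)$ is. By Lemma 4.1, composing $g$ with such an endomorphism gives
$$\det g\equiv u\pmod{(p^m,\theta^k)},\qquad u\in\mathbf Z_{(p)}^\times.$$
Choose $r\in R$ with $(1+p^mr)\det g\equiv u\pmod{\theta^k}$. The endomorphism $1+p^mr\epsilon$ lies in $1+p\Lambda$, so it is invertible over $R_{\mathfrak m}$. Its determinant is $1+p^mr$, and we compose $g$ with it.

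*Step 3: patching.* Since $R/\theta^k$ is local, $\mathrm{SL}_n(R/\theta^k)$ is generated by elementary matrices. These lift to $\mathrm{SL}_n(R)$. By Step 2, there is therefore an isomorphism $h\colon P'\to P$ with $h\equiv g\pmod{\theta^k}$.

By (4.1), we have $h\in L$ and $h-g\in\theta L$. Where $\theta$ vanishes, the bundle map $h$ agrees with $g$ on fibres, so it is an isomorphism by Step 1. Where $\theta$ is invertible, it is pulled back from the isomorphism $P'\to P$. Hence $h\colon V'\to V$ is an isomorphism. ∎

**Corollary 4.3.** *In the situation of Proposition 4.2, we have $f'_*\mathcal O^{\mathrm{top}}\simeq f_*\mathcal O^{\mathrm{top}}$ as $\mathcal O^{\mathrm{top}}$-modules.*

*Proof.* Combine Proposition 4.2 with Corollary 3.2. ∎

## 5. Computations away from the cusps

Let $Y$ be an even cover, and write $W_k=H^0(Y,\omega^k)$. Define
$$L_{8m}=W_{4m},\qquad L_{8m+4}=2W_{4m+2},\qquad L_{8m+i}=\eta^i\cdot(W_{4m}/2)\quad(i=1,2),$$
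and $L_n=0$ otherwise. These modules have no $\theta$-torsion, since $W_k/p$ embeds in $H^0(Y_{\mathbf F_p},\omega^k)$.

**Lemma 5.1.** *The DSS identifies $\pi_n\mathrm{TMF}(Y)[\theta^{-1}]$ with $L_n[\theta^{-1}]$.*

*Proof.* Where $\theta$ is invertible, $Y$ is the product of an affine scheme with $BC_2$. The Hasse invariant is a unit there, so the $E_2$-page is
$$W_0[\theta^{-1}][v^{\pm1},\eta]/(2\eta),\qquad v=c_6/c_4.$$
The differential $d_3$ is $W_0$-linear by Proposition 3.1, and $d_3(v)=\eta^3$ by Fact 2.2. So $E_4$ is $L_*[\theta^{-1}]$. It lies in filtration at most $2$, with only one filtration in each stem. ∎

**Definition 5.2.** Let $T_n$ be the kernel, and $F_n$ the image, of the map
$$\pi_n\mathrm{TMF}(Y)\longrightarrow L_n[\theta^{-1}].$$
If $4\mid n$, then $F_n\subseteq L_n$, and we put $Q_n=L_n/F_n$. If $p=2$, $n\equiv1,2\pmod8$ and $L_n\subseteq F_n$, we put $i_n=\dim_{\mathbf F_2}F_n/L_n$.

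By Proposition 3.1 and Fact 2.1, $F_n$ is a finitely generated $W_0$-module.

We also need restriction to the automorphism $-1$. Let $p=2$ and $s>0$, with $s\equiv k\pmod2$. This automorphism extends every affine étale chart $Z\to Y$ to a map $Z\times BC_2\to Y$. Since $H^s(C_2,\omega^k(Z))=\omega^k(Z)/2$, pulling back defines
$$\rho\colon H^s(Y,\omega^k)\longrightarrow H^0(Y_{\mathbf F_2},\omega^k).$$
This map can equally be formed on $\mathcal M$ from the bundle $f_*\mathcal O\otimes\omega^k$. It therefore respects isomorphisms of the bundles $f_*\mathcal O$.

**Proposition 5.3.** *Let $Y=\mathcal M_0(N)$, with $N>1$ prime to $p$. Then $L_n\subseteq F_n$ for $n\equiv1,2\pmod8$. The invariants $T_n$, $Q_n$ and $i_n$ are the sums of the following contributions, taken with the stated multiplicities. Stems are read modulo the period, and unlisted contributions are zero.*

| $p$ | multiplicity | period | $T_n$ | $Q_n$ | $i_n$ |
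|---|---|---|---|---|---|
| $2$ | $c$ | $48$ | $\mathbf Z/2$ for $3,6,20,37$ | $\mathbf Z/2$ for $24$ | $1$ for $17,18,34,42$ |
| $2$ | $a$ | $16$ | $\mathbf Z/2$ for $3,4,5,6$ | $\mathbf Z/2$ for $8$ | $1$ for $1,10$; $2$ for $2$ |
| $2$ | $b$ | $32$ | $\mathbf Z/2$ for $1,2,4,6,8,9,14,21,27,28$; $\mathbf Z/4$ for $3,19,20,22$ | $\mathbf Z/4$ for $8,24$; $\mathbf Z/2$ for $16$ | $0$ |
| $3$ | $d$ | $36$ | $\mathbf Z/3$ for $1,3,4,10,13,20,27,30$ | $\mathbf Z/3$ for $12,24$ | |

*Moreover, the following hold.*

1. *In stems $n\equiv3\pmod4$, the $E_\infty$-page lies in filtration at most $3$ if $p=2$, and in filtration $1$ if $p=3$.*
2. *If $p=2$, then $\rho$ is an isomorphism for odd $s$ and $k$, and $F_1=H^1(Y,\omega)$.*

*Proof.* By Corollary 4.3 and Lemma 2.5, it suffices to treat the model covers with stabiliser of order at most $3$. By Lemma 5.1, the part of $E_\infty$ that survives inverting $\theta$ lies in the lowest filtration of its stem. So $T_n$ is detected exactly by the $\theta$-power torsion on $E_\infty$.

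*The cover $\mathcal M_0(3)$.* We use Fact 2.3 and $D/(2,a_1)=\mathbf F_2[a_3^{\pm1}]$. The torsion lies in filtrations $3\leq s\leq6$ and weights $k\equiv s\pmod8$ with $3\mid k$. These give stems $3,20,37,6$ modulo $48$. The group $Q_{2k}$ is $(D/(2,a_1))_k$ for $k\equiv4\pmod8$, and zero otherwise.

For $n=16m+1,\ 16m+2,\ 16m+9,\ 16m+10$, we have $L_n\subseteq F_n$, with respective quotients
$$(D/(2,a_1))_{8m+1},\qquad(D/(2,a_1^2))_{8m+2},\qquad0,\qquad(D/(2,a_1))_{8m+5}.$$
This gives the first row. Claims (1) and (2) can be read from Fact 2.3.

*The cover $\widetilde{\mathcal M_0(3)}$.* Add the shifts of the previous case by $0$, $16$ and $32$.

*The cover $\mathcal M_0(5)$.* The groups $T_n$ and $Q_n$, and claim (1), are given by Fact 2.4. The group $C_4$ permutes the monomials $x^iy^l$ up to sign. Each pair $x^iy^l,x^ly^i$ with $i\neq l$ spans a module induced from $C_2$. There are three cases.

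- In odd weight all monomials are paired. So for odd $s$, the map $\rho$ identifies $H^s$ with the symmetric forms modulo $2$, which make up its whole target.
- In weight $4m+2$, the unpaired monomial spans a sign representation, which has no $H^2$. So $\rho$ identifies $H^2$ with the symmetric forms modulo $2$ that are divisible by $x+y$.
- In weight $4m$, the group $W_{4m}/2$ consists of all symmetric forms.

Symmetric forms are polynomials in $x+y$, $xy$ and $\Delta^{-1}$. It follows that $H^i(Y,\omega^{4m+i})=\eta^iW_{4m}$ for $i=1,2$. By Fact 2.4(2), we get $F_{8m+i}=L_{8m+i}$, and claim (2) follows too.

*The prime $3$.* The covers $\mathcal M_0(2)$ and $\widetilde{\mathcal M_0(2)}$ have no higher cohomology and contribute nothing. For $\widetilde{\mathcal M}$, add the groups of Fact 2.2 to their shifts by $36$. ∎

## 6. Computations on the compactified curve

Fix $N>1$ prime to $p$. Let $Y=\mathcal M_0(N)$, let $\overline Y$ be the normalisation of $\overline{\mathcal M}$ in $Y$, and let $q\colon\overline Y\to X$ be the coarse space. Both $\overline Y$ and $X$ are smooth and proper over $\mathbf Z_{(p)}$, with geometrically connected fibres [DR]. By definition, $\mathrm{Tmf}_0(N)=\mathcal O^{\mathrm{top}}(\overline Y)$ [HL].

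Since $\omega$ has positive degree,
$$H^0(\overline Y_{\mathbf F_p},\omega^k)=0\qquad\text{for }k<0.\tag{6.1}$$

### 6.1 Sheaves of modular forms

For even $k$, the sheaf $\mathcal W_k=q_*\omega^k$ is reflexive of rank one on the regular scheme $X$, so it is a line bundle. Let $g$ be the genus of $X$, let $\varepsilon_\infty\geq2$ be the number of cusps, and put $\lambda=2g-2+\varepsilon_\infty\geq0$. The classical formulas [DS, Chapter 3] give
$$\deg\mathcal W_k=\frac k2\lambda+\Big\lfloor\frac k4\Big\rfloor\varepsilon_2+\Big\lfloor\frac k3\Big\rfloor\varepsilon_3,\qquad\lambda=\frac{\mu-3\varepsilon_2-4\varepsilon_3}{6}.\tag{6.2}$$
In particular, $\lambda=2a$ when $p=2$. Since $\lambda>2g-2$, a line bundle of degree at least $\lambda$ on $X_{\mathbf F_p}$ has no $H^1$. Write $r_k=\dim M_k(\Gamma_0(N))$.

**Lemma 6.1.** *For every prime $p\nmid N$ and even $k$, the groups $H^0(\mathcal W_k)$ and $H^1(\mathcal W_k)$ are free of ranks $r_k$ and $s_{2-k}$.*

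*Proof.* The ranks follow from Serre duality over $\mathbf Q$, and $H^0$ is clearly torsion-free. For $k\geq2$, we have $H^1(\mathcal W_k/p)=0$ by (6.2), so $H^1(\mathcal W_k)=0$. For $k\leq0$, the map $H^0(\mathcal W_k)\to H^0(\mathcal W_k/p)$ is surjective: its target is $\mathbf F_p$ for $k=0$, and zero for $k<0$ by (6.1). So $H^1(\mathcal W_k)$ is torsion-free. ∎

### 6.2 The Mayer–Vietoris sequence

Cover $X$ by the affine opens $U=\{j\neq\infty\}$ and $U'=\{j\neq0,1728\}$. Define sheaves $\mathcal L_n$ from the $\mathcal W_k$ by the formulas defining $L_n$. By Lemma 5.1, the module $F_n$ on $U$ glues with $\mathcal L_n|_{U'}$ to a coherent sheaf $\mathcal F_n$ on $X$.

If $4\mid n$, there is an exact sequence
$$0\to\mathcal F_n\to\mathcal L_n\to Q_n\to0,\qquad\mathcal L_n\cong\mathcal W_{n/2}.\tag{6.3}$$
If $p=2$ and $n=8m+1$ or $8m+2$, then $\mathcal F_n$ is a line bundle on $X_{\mathbf F_2}$ of degree $\deg\mathcal W_{4m}+i_n$. Its Euler characteristic is
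$$\chi_n=r_{4m}-s_{2-4m}+i_n.\tag{6.4}$$
All other $\mathcal F_n$ vanish.

**Proposition 6.2.** *The group $\pi_n\mathrm{Tmf}_0(N)$ has a filtration with successive quotients*
$$H^1(X,\mathcal F_{n+1}),\qquad T_n,\qquad H^0(X,\mathcal F_n).$$
*The first is the kernel of $\pi_n\mathrm{Tmf}_0(N)\to\pi_n\mathrm{TMF}_0(N)$.*

*Proof.* The automorphism $-1$ acts trivially on the pushforward of $\mathcal O_{\overline Y}$ to $\overline{\mathcal M}$, since it does so on a dense open. Hence $q^{-1}U'\cong U'\times BC_2$, and its $E_2$-page is $\mathcal O(U')[v^{\pm1},\eta]/(2\eta)$.

This page injects into the one over $U\cap U'$, so $d_3$ is as in Lemma 5.1. The homotopy groups over $U'$ and $U\cap U'$ are therefore $\mathcal F_n(U')$ and $\mathcal F_n(U\cap U')$. The Mayer–Vietoris sequence contains the maps
$$\pi_n\mathrm{TMF}_0(N)\oplus\mathcal F_n(U')\longrightarrow\mathcal F_n(U\cap U').$$
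Each is the quotient by $T_n$ followed by the Čech differential of $\mathcal F_n$. This gives the filtration. The last claim holds because $\mathcal F_n(U')$ injects into $\mathcal F_n(U\cap U')$. ∎

The map $\rho$ is defined in the same way on $\overline Y$ and its open substacks. It is an isomorphism over $U'$.

**Proposition 6.3.**

1. *If $n<0$, then $H^0(\mathcal F_n)=0$.*
2. *If $n\geq2$, then $H^1(\mathcal F_n)=0$.*
3. *If $n\leq0$ and $4\mid n$, then $H^1(\mathcal F_n)\cong\mathbf Z_{(p)}^{s_{2-n/2}}\oplus Q_n$.*
4. *If $p=2$, then $H^0(\mathcal F_1)\cong H^0(\overline Y_{\mathbf F_2},\omega)$.*

*Proof.* For $4\mid n$, claims (1) and (3) follow from (6.3) and Lemma 6.1, using $Q_0=0$.

Let $p=2$ and $n=8m+i$ with $i=1,2$. The $E_2$-page in this stem vanishes below filtration $i$. Applying $\rho$ to representatives in filtration $i$ embeds $\mathcal F_n$ in $q_*(\omega^{4m+i}/2)$. Now (1) follows from (6.1). For $n=1$ the embedding is an isomorphism by Proposition 5.3(2), which proves (4).

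For (2), first take $p=2$ and $n=8m+i$. If $m\geq1$, then $\deg\mathcal F_n\geq\lambda$ by (6.2). If $n=2$, then $\deg\mathcal F_2=i_2=2a=\lambda$. In both cases $H^1$ vanishes.

Finally, let $n=2k>0$ be divisible by $4$. Then $H^1(\mathcal L_n)=0$, so we must show that $H^0(\mathcal L_n)\to Q_n$ is surjective. By Nakayama's lemma, it suffices to check this modulo $p$. It is thus enough that the kernel of $\mathcal L_n/p\to Q_n/p$ has degree at least $\lambda$. Assume $Q_n\neq0$.

- If $p=2$, then $k\geq4$ and $\dim Q_n/2\leq a+b+c$, while $\deg\mathcal W_k\geq\lambda+2a+2b+c$.
- If $p=3$, then $k\geq6$ and $\dim Q_n/3=d$, while $\deg\mathcal W_k\geq\lambda+2d$.

Either way the kernel has degree at least $\lambda$. ∎

### 6.3 Hidden extensions

In negative stems congruent to $3$ modulo $4$, the group $T_n$ is absorbed into the free part.

**Proposition 6.4.** *If $n<0$ and $n\equiv3\pmod4$, then the torsion subgroup of $\pi_n\mathrm{Tmf}_0(N)$ is $Q_{n+1}$.*

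*Proof.* By Propositions 6.2 and 6.3(3), it suffices to show that every torsion class $x$ maps to zero in $\pi_n\mathrm{TMF}_0(N)=T_n$. Since $T_{-1}=0$, we may write $n=2k-1$ with $k\leq-2$ even.

By (6.1), $H^1(\overline Y,\omega^k)$ is torsion-free. No differential hits filtration $1$, so $x$ has filtration at least $3$. If $p=3$, Proposition 5.3(1) finishes the proof.

If $p=2$, let $\bar x\in H^3(\overline Y,\omega^{k+1})$ represent $x$ modulo higher filtration. Since $k+1<0$, we have $\rho(\bar x)=0$ by (6.1). Proposition 5.3(2) then shows that $\bar x$ restricts to zero on $Y$. So the image of $x$ has filtration greater than $3$, and it vanishes by Proposition 5.3(1). ∎

### 6.4 All stems

For $p=2$ and $n\equiv1,2\pmod8$, with $\chi_n$ as in (6.4), put
$$h^0_n=\begin{cases}\chi_n&n\geq2,\\ \dim H^0(\overline Y_{\mathbf F_2},\omega)&n=1,\\ 0&n<0,\end{cases}\qquad h^1_n=h^0_n-\chi_n.$$
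In all other cases put $h^0_n=h^1_n=0$.

**Theorem 6.5.** *Let $N>1$. The $\mathbf Z[1/N]$-module $\pi_n\mathrm{Tmf}_0(N)$ is finitely generated. Its rank is $r_{n/2}$ if $4\mid n$, is $s_{(3-n)/2}$ if $n\equiv3\pmod4$, and is zero otherwise. It has no $p$-torsion for $p\geq5$. For $p\in\{2,3\}$ prime to $N$, its $p$-primary torsion subgroup is as follows.*

1. *If $n<0$ and $n\equiv3\pmod4$, it is $Q_{n+1}$.*
2. *Otherwise it has a filtration with quotients $(\mathbf Z/2)^{h^1_{n+1}}$, $T_n$ and $(\mathbf Z/2)^{h^0_n}$. At most one of these is nonzero, unless $p=2$, $b>0$ and $n\equiv1,2,8,9\pmod{32}$.*

*Proof.* Finite generation follows from properness and the vanishing line of [MM], which holds integrally. For $p\geq5$, the stack is tame and the DSS collapses to the groups of Lemma 6.1. This gives the ranks and the absence of $p$-torsion.

At $2$ and $3$, combine Propositions 6.2–6.4. For the last sentence, $h^1_{n+1}\neq0$ requires $n\leq0$, while $h^0_n\neq0$ requires $n\geq1$. Either requires $p=2$ and $n\equiv0,1,2\pmod8$. By Proposition 5.3, $T_n$ vanishes in those stems apart from the stated exceptions. ∎

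## 7. Proofs of main theorems

*Proof of Theorem A.* For $N=1$, this is [CDvN, Theorem A]. For $N>1$, apply Theorem 6.5. No exceptional stem lies in $-21<n<0$. The stems $-1,-5,-9,-13,-17$ have ranks $s_2,s_4,s_6,s_8,s_{10}$. Combining the two primes, Proposition 5.3 gives their torsion subgroups as
$$Q_0=Q_{-4}=0,\qquad Q_{-8}=(\mathbf Z/2)^a\oplus(\mathbf Z/4)^b,\qquad Q_{-12}=(\mathbf Z/3)^d,\qquad Q_{-16}=(\mathbf Z/2)^b.$$

In the other stems of the range, the rows of Proposition 5.3 contribute to $T_n$ as follows.

- Row $c$ gives $\mathbf Z/2$ in stem $-11$.
- Row $a$ gives $\mathbf Z/2$ in stems $-10,-11,-12$.
- Row $b$ gives $\mathbf Z/2$ in stems $-4,-11,-18$, and $\mathbf Z/4$ in stems $-10,-12$.
- Row $d$ gives $\mathbf Z/3$ in stems $-6,-16$.

Finally, for odd $N$, formula (6.4) gives
$$h^1_{-6}=s_6-a-c,\qquad h^1_{-7}=s_6,\qquad h^1_{-14}=s_{10}-2a-c,\qquad h^1_{-15}=s_{10}-a.$$
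These contribute to stems $-7,-8,-15,-16$, and the table follows. ∎

*Proof of Theorem B and Corollary C.* The table in Theorem B lists all subgroups of $G$ up to conjugacy. By Proposition 2.7, some disjoint union of model covers has fibre $S(Y)$. Corollary 4.3 gives an equivalence of the corresponding sheaves, and hence of their global sections and their descent spectral sequences. Proposition 2.7 identifies the summands. For $Y=\mathcal M_0(N)$, the multiplicities are those of Lemma 2.5. ∎

*Proof of Theorem D.* Work $3$-locally. The automorphism $-1$ acts on $\omega$ by $-1$, so $H^1(\overline{\mathcal M}_0(N),\omega)=0$ and the hypothesis of the conjecture holds. If $N$ has $r\geq2$ distinct prime factors, all congruent to $1$ modulo $3$, then $\varepsilon_3=2^r$. So $d\geq2$.

Suppose the conjectured splitting exists. By Fact 2.1, it comes from a splitting of sheaves on $\overline{\mathcal M}$. On $\pi_0$, this writes the pushforward $V$ of $\mathcal O_{\overline{\mathcal M}_0(N)}$ as a sum of line bundles and twists of the pushforward of $\mathcal O_{\overline{\mathcal M}_1(2)}$. The Picard group of $\overline{\mathcal M}$ is generated by $\omega$ [FO], so we may write the line bundles as $\omega^{-k_i}$.

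By Fact 2.2, $H^2(\mathcal M,\omega^k)$ is $\mathbf F_3$ for $k\equiv6\pmod{12}$, and zero otherwise. The stack $\mathcal M_1(2)$ has no higher cohomology. So $\dim H^2(\mathcal M,V\otimes\omega^6)$ counts the $k_i$ divisible by $12$. By Corollary C, this dimension is $d\geq2$.

We now bound the same count rationally. A summand with $12\mid k_i$ and $k_i\leq0$ contributes to $H^0(\overline{\mathcal M}_{\mathbf Q},V)=\mathbf Q$, so there is at most one such summand. A summand with $12\mid k_i$ and $k_i>0$ contributes the dual of $S_{k_i}(\mathrm{SL}_2(\mathbf Z))\neq0$ to $H^1(\overline{\mathcal M}_{\mathbf Q},V\otimes\omega^2)$. That group vanishes by Lemma 6.1, so there is no such summand. Hence $d\leq1$, a contradiction. ∎
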